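# Branching random tessellations: a short proof of the variational principle and the existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgii, Schreiber and Thäle characterised the translation invariant branching random tessellations with a given moderate division kernel as the zeros of a free energy density. They also showed that one exists for every invariant initial law. We give a short, self-contained proof of both results. It compares the measure that counts the divisions of a tessellation with the measure that records its STIT division rates, and rests on one identity for finite jump processes. Existence is obtained without the variational principle. The assumption that the kernel is close to STIT on large cells turns out to be unnecessary.

## 1. Introduction

Random tessellations that grow by repeated cell division serve as models for crack patterns and tissues. The basic example is the STIT tessellation of Nagel and Weiss [12], whose cells divide independently. Other models with independent cells are constructed in [11, 13]. Georgii, Schreiber and Thäle [7] introduced *branching random tessellations* (BRTs), in which the division rate of a coloured cell may depend on its surroundings and their past. The rates are specified by a *division kernel*.

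The main result of [7] has two parts, a variational principle (Theorem 3.9 there) and an existence theorem (Theorem 3.10). We prove the following.

- The inner entropy density of every invariant BRT exists. It is the relative entropy per unit volume of two explicit measures $J$ and $R$.
- An invariant BRT admits a given kernel exactly when its excess free energy density vanishes. The kernel need only be covariant, with density bounded away from $0$ and $\infty$.
- Every covariant kernel with bounded density and bounded range is admitted by an invariant BRT with any prescribed invariant initial law.

"Admits" refers to the forward equation or, equivalently, to the jump intensity formula of [7]. A third reading offered there, the Gibbs property, is not equivalent to these two; see Remark 3.4.

The only earlier proof we know is the original one. It constructs a global covariant kernel for a given BRT, and evaluates entropies by conditional likelihood ratios and Palm calculus. For existence it needs compact level sets of the entropy density, a block construction with vanishing free energy, and continuity of the energy terms.

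None of these steps is needed here. A BRT admits the kernel with density $\psi$ when $J=\psi R$, and this equation is linear in the BRT, so it survives averaging and local limits. All entropies are handled by one variational formula, whose test functions are matched up by a pathwise identity (Lemma 4.5).

The tools have a history. Testing entropy against exponential martingales is Léonard's approach to Girsanov theory [10]. Lemma 4.5 is an elementary case of Fleming's logarithmic transformation [3] and of martingale representation for point processes [8]. Inner entropies go back to Föllmer and Snell [4], and the block argument in Section 4.3 adapts the usual superadditivity argument [6, Chapter 15]. Entropy bounds serve as a compactness tool in [6, 7] and, for diffusions, in [2]; see [1] for particle systems. Passing to the limit in a linear equation is the standard method for martingale problems [14]. Lemma 4.3, the Yule comparison and the averaging over translations follow [7]. No result of [7] is assumed.

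Section 2 fixes the setting, Section 3 states the results, and Section 4 contains the proofs.

## 2. Preliminaries

### 2.1. Branching tessellations

A *cell* is a convex polytope in $\mathbb R^d$ with nonempty interior, together with a colour from a fixed Polish space. Set operations refer to the polytope, and $m(c)$ is the barycentre of $c$. A *tessellation* $T$ is a locally finite family of cells with disjoint interiors that covers $\mathbb R^d$. A *window* is a polytope $W$, and $T_W$ consists of the sets $c\cap W$, $c\in T$, with nonempty interior. For integers $n\ge1$ put $[n]=[-n/2,n/2]^d$.

Let $\mathbb H$ be the space of hyperplanes with a colour attached to each side. Write $\langle c\rangle$ for the set of $H\in\mathbb H$ meeting $\operatorname{int}c$. Dividing $c$ by $H\in\langle c\rangle$ replaces it by two daughters, coloured as $H$ prescribes.

A *branching tessellation* $\mathbf T=(T_s)_{0\le s\le1}$ is given by $T_0$ and a set $\mathscr D(\mathbf T)$ of divisions $(s,c,H)$, where $0<s\le1$, $c\in T_{s-}$ and $H\in\langle c\rangle$. The divisions occur at distinct times, and each cell of $T_0$ is the root of a finite family tree. The counting variables of $T_0$ and $\mathscr D(\mathbf T)$ make the set $\mathbb{BT}$ of all such $\mathbf T$ a standard Borel space. All functions below are measurable.

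Deleting the divisions at times $>s$ gives $\mathbf T_s$, and deleting those at times $\ge s$ gives $\mathbf T_{s-}$. The restriction $\mathbf T_W$ consists of $T_{W,0}$ and the triples $(s,c\cap W,H)$ with $(s,c,H)\in\mathscr D(\mathbf T)$ and $H\in\langle c\cap W\rangle$. Each triple raises the number $|T_{W,s}|$ of cells in $W$ by one. Functions of some $\mathbf T_W$ are called *local*; they generate the $\sigma$-field.

(A division that misses $c\cap W$ may still recolour it. As in [7, Remark 2.4(b)], such events are not listed in $\mathbf T_W$. Listing them would not affect the proofs of Theorems 3.1–3.3.)

A *BRT* is a probability measure $\mathbf P$ on $\mathbb{BT}$ with $\int|T_{W,1}|\,d\mathbf P<\infty$ for all $W$. Let $\vartheta_x$ denote translation by $-x$, and let $\mathscr P_\Theta$ be the set of translation invariant BRTs. Let $\mathscr P_\Theta(\mathbb T)$ be the set of invariant laws $P$ on tessellations with $\int|T_{[1]}|\,dP<\infty$.

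### 2.2. Division kernels

Fix a translation invariant measure $\Lambda$ on $\mathbb H$ with $\Lambda(\langle W\rangle)<\infty$ for all $W$. Each single hyperplane, with all its colourings, is then $\Lambda$-null. Let
$$\Gamma=\{(s,\mathbf T_{s-},c,H):\ 0<s\le1,\ \mathbf T\in\mathbb{BT},\ c\in T_{s-},\ H\in\langle c\rangle\}.$$
For a function $f$ on $\Gamma$ put
$$Df(\mathbf T)=\sum_{(s,c,H)\in\mathscr D(\mathbf T)}f(s,\mathbf T_{s-},c,H),$$
$$If(\mathbf T)=\int_0^1ds\sum_{c\in T_{s-}}\int_{\langle c\rangle}\Lambda(dH)\,f(s,\mathbf T_{s-},c,H).$$
A BRT $\mathbf P$ determines two measures $J=J_{\mathbf P}$ and $R=R_{\mathbf P}$ on $\Gamma$ by
$$\int f\,dJ=\int Df\,d\mathbf P,\qquad\int f\,dR=\int If\,d\mathbf P.\tag{2.1}$$
Both are linear in $\mathbf P$, and both are translation invariant if $\mathbf P$ is. We will use the sets
$$\Gamma_{[n]}=\{c\subset[n]\},\qquad\Gamma_0=\{m(c)\in[-\tfrac12,\tfrac12)^d\}.$$

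A bounded function $\psi\ge0$ on $\Gamma$ defines the *division kernel*
$$\Psi(s,\mathbf T_{s-},c,dH)=\psi(s,\mathbf T_{s-},c,H)\,1_{\langle c\rangle}(H)\,\Lambda(dH).$$

**Definition 2.1.** A BRT $\mathbf P$ *admits* $\Psi$ if $J=\psi R$.

This is condition (c) of [7, Theorem 3.1]. For a function $g$ on $\mathbb{BT}$, let $\nabla g(s,\mathbf T_{s-},c,H)$ be the increment of $g$ when the division $(s,c,H)$ is added to $\mathbf T_{s-}$. Lemma 4.3 shows that Definition 2.1 is equivalent to the forward equation [7, Definition 2.8], which reads
$$\int[g(\mathbf T_t)-g(\mathbf T_0)]\,d\mathbf P=\int_{\{s\le t\}}\nabla g\;\psi\,dR\tag{2.2}$$
for all bounded local $g$ and all $t\in[0,1]$.

### 2.3. Finite systems and STIT tessellations

Suppose that for each time $s$ and each finite list $\omega$ of earlier divisions we are given a finite measure $\nu(s,\omega,\cdot)$ on pairs $z=(c,H)$. Assume that its mass $|\nu(s,\omega)|$ is bounded in $s$. The usual construction of a jump process with these rates produces a random list of divisions. On the event that this list is finite, its law is
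$$\Pi^\nu(d\omega)=\exp\Big(-\int_0^1|\nu(s,\omega_{s-})|\,ds\Big)\prod_{i=1}^k ds_i\,\nu(s_i,\omega_{s_i-},dz_i),\tag{2.3}$$
where $\omega=(s_i,z_i)_{i\le k}$, $k\ge0$ and $s_1<\dots<s_k$. Thus $\Pi^\nu$ has mass at most one. If there is no explosion, then for $f\ge0$
$$\int\Pi^\nu(d\omega)\sum_if(s_i,\omega_{s_i-},z_i)=\int\Pi^\nu(d\omega)\int_0^1ds\int\nu(s,\omega_{s-},dz)\,f(s,\omega_{s-},z).\tag{2.4}$$
Indeed, by construction the $i$th summand on the left equals the part of the right side on which $\omega_{s-}$ has $i-1$ entries.

We also use the standard comparison with a Yule process.

**(Y)** A counting process that jumps by one at a rate at most $\alpha$ times its current value does not explode. Its mean grows by a factor at most $e^\alpha$ in unit time.

In a *STIT tessellation*, each cell $c$ is divided with rate measure $\Lambda|_{\langle c\rangle}$, independently of all others. For finitely many cells this is (2.3) with
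$$\nu=\sum_{c\text{ alive}}\delta_c\otimes\Lambda|_{\langle c\rangle},\tag{2.5}$$
and (Y) excludes explosion. Whenever an initial law $P$ is given, $\mathbf Q$ denotes the STIT tessellation started from $P$.

Call a cell *inner* for $W$ if it lies in $\operatorname{int}W$. Split $\mathbf T_W$ into the list $\omega$ of divisions of inner cells and the remainder $\mathbf T_W^{0,\partial}$. The remainder specifies finitely many *seeds* with their birth times: these are the inner cells that are present at time $0$ or whose mother is not inner.

Let $\mathbf G_W(\cdot\,|\,\mathbf T_W^{0,\partial})$ be the law of $\mathbf T_W$ obtained by keeping $\mathbf T_W^{0,\partial}$ and running independent STIT tessellations in the seeds. Under it, $\omega$ has law $\Pi^\nu$, with the sum in (2.5) taken over inner cells. We write $\mathbf G_Wg$ for the integral of $g$ under this kernel. Daughters of inner cells are inner, so the independence of STIT cells gives the following branching property.

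**(B)** Let $W_1,\dots,W_k$ have disjoint interiors. Under $\mathbf Q$, condition on $T_0$ and on the divisions of all cells that are inner for no $W_i$. Then the $\mathbf T_{W_i}$ are independent, with laws $\mathbf G_{W_i}(\cdot\,|\,\mathbf T_{W_i}^{0,\partial})$.

### 2.4. Relative entropy

Let $\varrho(a)=1-a+a\log a$. For finite measures $\mu,\mu'$ put $\mathcal H(\mu;\mu')=\int\varrho(d\mu/d\mu')\,d\mu'$ if $\mu\ll\mu'$, and $\mathcal H(\mu;\mu')=\infty$ otherwise. This quantity is nonnegative and vanishes only if $\mu=\mu'$. We write $\mathcal H_A$ when both measures are restricted to $A$. We have
$$\mathcal H(\mu;\mu')=\sup_{f\text{ bounded}}\Big[\int f\,d\mu-\int(e^f-1)\,d\mu'\Big].\tag{2.6}$$
The inequality $ab-(e^b-1)\le\varrho(a)$ gives "$\ge$". For "$\le$", take truncations of $\log(d\mu/d\mu')$ and use monotone convergence. If $\mu\not\ll\mu'$, take instead large multiples of the indicator of a $\mu'$-null set charged by $\mu$.

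## 3. Results

### 3.1. The inner entropy density

Following [7, Definition 3.4], the *inner entropy* of $\mathbf P$ in $W$ is
$$\mathcal H_W^{\rm in}(\mathbf P)=\mathcal H\big(\mathbf P_W;\ \mathbf P_W^{0,\partial}\otimes\mathbf G_W\big),$$
where $\mathbf P_W$ and $\mathbf P_W^{0,\partial}$ are the laws of $\mathbf T_W$ and $\mathbf T_W^{0,\partial}$.

**Theorem 3.1.** *For every $\mathbf P\in\mathscr P_\Theta$, the measures $J$ and $R$ are finite on $\Gamma_0$, and*
$$h^{\rm in}(\mathbf P):=\lim_{n\to\infty}n^{-d}\,\mathcal H^{\rm in}_{[n]}(\mathbf P)=\mathcal H_{\Gamma_0}(J;R)\in[0,\infty].$$

After recentring at $m(c)$, the right side becomes the Palm expression of [7, Theorem 3.5]. We will not need that form.

### 3.2. Variational principle and existence

Consider the following conditions on $\psi$.

- **(M1)** $\psi\circ\vartheta_x=\psi$ for all $x\in\mathbb R^d$.
- **(M2)** For some $r<\infty$, $\psi(s,\mathbf T_{s-},c,H)$ depends on $\mathbf T_{s-}$ only through the initial cells within distance $r$ of $c$ and the divisions of cells within distance $r$ of $c$.
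- **(M3)** $\log\psi$ is bounded.
- **(M4)** $\int_{\langle c\rangle}|\psi-1|\,d\Lambda$ is bounded.

The *moderate* kernels of [7, Definition 3.7] satisfy all four. We never use (M4), which excludes even $\psi\equiv2$ when $\Lambda\ne0$.

**Theorem 3.2 (Variational principle).** *Assume* (M1) *and* (M3), *and let $\mathbf P\in\mathscr P_\Theta$. The limits*
$$u^{\rm in}(\mathbf P;\Psi)=\lim_{n\to\infty}n^{-d}\int_{\Gamma_{[n]}}\log\psi\,dJ,\qquad v^{\rm in}(\mathbf P;\Psi)=\lim_{n\to\infty}n^{-d}\int_{\Gamma_{[n]}}(\psi-1)\,dR$$
*exist and are finite, and*
$$h^{\rm in}(\mathbf P;\Psi):=h^{\rm in}(\mathbf P)-u^{\rm in}(\mathbf P;\Psi)+v^{\rm in}(\mathbf P;\Psi)=\mathcal H_{\Gamma_0}(J;\psi R).$$
*In particular, $h^{\rm in}(\mathbf P;\Psi)\ge0$, with equality if and only if $\mathbf P$ admits $\Psi$.*

By (2.1), $u^{\rm in}$ and $v^{\rm in}$ are the energy and pressure densities of [7].

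**Theorem 3.3 (Existence).** *Let $\psi\ge0$ be bounded and satisfy* (M1) *and* (M2). *For every $P\in\mathscr P_\Theta(\mathbb T)$ there is a $\mathbf P\in\mathscr P_\Theta$ that has initial law $P$ and admits $\Psi$.*

**Remark 3.4 (The Gibbs property).** Theorem 3.1 of [7] lists a further condition (b) as equivalent to (2.2). It says that, given $T_0$ and the entire evolution of the non-inner cells, the inner cells divide at the rates $\Psi$. This can fail for moderate kernels, because later divisions outside $W$ carry information about earlier divisions inside.

For an example, take $d=1$, no colours, and Lebesgue measure for $\Lambda$. Let $P$ be the uniformly shifted periodic tessellation in which lengths $1$ and $2$ alternate. Put $\psi=2$ if $c$ has length $2$ and its left neighbour has length less than $1$, and $\psi=1$ otherwise. This kernel is moderate.

Under (2.2), given $T_0$, a cell of length $1$ is divided at rate $1$, say at time $\tau_1$. Its right neighbour is divided at a time $\tau_2$, at rate $2$ before $\tau_1$ and at rate $4$ afterwards. Hence
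$$\mathbf P(\tau_1>1\mid\tau_2>1,\ T_0)=\frac{e^{-3}}{e^{-3}+\int_0^1e^{-3s-4(1-s)}\,ds}=\frac1{2-e^{-1}}.$$
If the first cell is inner for $W=[0,2]$, then the second is not, and (b) would give the value $e^{-1}$. So no BRT with this initial law satisfies both conditions, and (b) cannot be part of the conclusion of Theorem 3.3. The analogous effect for particle systems on graphs is known; see [5].

The evaluation of the inner entropy in [7, Lemma 4.7] relies on (b). Our proof does not, and it confirms the resulting formula for $h^{\rm in}$.

## 4. Proofs

### 4.1. Some properties of $J$ and $R$

**Lemma 4.1.**

(a) *For every BRT, the set $\{H\in\langle c\cap W\rangle\}$ has $J$-measure at most $\int|T_{W,1}|\,d\mathbf P$. Its $R$-measure is at most $\Lambda(\langle W\rangle)\int|T_{W,1}|\,d\mathbf P$.*

(b) *If $M$ is a translation invariant measure on $\Gamma$, then $M(\Gamma_{[n]})\le n^dM(\Gamma_0)$ and $n^{-d}M(\Gamma_{[n]})\to M(\Gamma_0)$.*

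(c) *If $\mathbf P\in\mathscr P_\Theta$, then $J(\Gamma_0)$ and $R(\Gamma_0)$ are finite.*

*Proof.* (a) Each division in this set raises $|T_{W,s}|$ by one. At any time at most $|T_{W,1}|$ cells contribute to $R$, each at most $\Lambda(\langle W\rangle)$.

(b) The set $\Gamma_{[n]}$ is covered by $n^d$ translates of $\Gamma_0$. Conversely, fix $\ell$ and let
$$L_n=\{x\in\mathbb Z^d:[\ell]+x\subset[n]\},\qquad\text{so that }\ |L_n|/n^d\to1.\tag{4.1}$$
Then $\Gamma_{[n]}$ contains $|L_n|$ disjoint translates of $\Gamma_0\cap\Gamma_{[\ell]}$. Let $n\to\infty$ and then $\ell\to\infty$.

(c) Tile $[n]$ by $n^d$ unit cubes $C$, and put $i=\int|T_{[1],1}|\,d\mathbf P$. By (a), $J(\Gamma_{[n]})\le\int|T_{[n],1}|\,d\mathbf P\le n^di$. If $c\subset[n]$ and $H\in\langle c\rangle$, then $H\in\langle c\cap C\rangle$ for some $C$, unless $H$ is one of finitely many grid hyperplanes. So $R(\Gamma_{[n]})\le n^d\Lambda(\langle[1]\rangle)\,i$. Now apply (b). ∎

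Call a bounded $f$ on $\Gamma$ a *test function* if, for some $\ell$ and $k$,

- it is a function of $(s,\mathbf T_{[\ell],s-},c,H)$, and
- it vanishes unless $c\subset\operatorname{int}[\ell]$ and $|T_{[\ell],s-}|\le k$.

Then $Df$ and $If$ are bounded functions of $\mathbf T_{[\ell]}$, since $Df$ has at most $k$ nonzero terms and $|If|\le k\Lambda(\langle[\ell]\rangle)\|f\|_\infty$.

**Lemma 4.2.** *Let $A$ be $\Gamma_0$ or some $\Gamma_{[n]}$, with $(J+R)(A)<\infty$. Every bounded $f$ vanishing off $A$ is an $L^1(J+R)$-limit of uniformly bounded test functions vanishing off $A$.*

*Proof.* On $A$, take the conditional expectation of $f$ given $(s,\mathbf T_{[\ell],s-},c,H)$ under the finite measure $J+R$. It converges to $f$ in $L^1$ as $\ell\to\infty$, by martingale convergence. Multiply it by the indicator of $\{c\subset\operatorname{int}[\ell],\ |T_{[\ell],s-}|\le k_\ell\}$, with $k_\ell$ large enough. ∎

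The sets $\Gamma_{[n]}$ exhaust $\Gamma$ and have finite measure by Lemma 4.1(a). Hence, for bounded $\psi$,
$$J=\psi R\iff\int[Df-I(f\psi)]\,d\mathbf P=0\ \text{ for all test functions }f.\tag{4.2}$$

**Lemma 4.3.** *For bounded $\psi$, the equation $J=\psi R$ is equivalent to* (2.2).

*Proof.* Let $g$ be a bounded function of $\mathbf T_W$. Then $\nabla g$ is bounded and vanishes off the set in Lemma 4.1(a). Telescoping gives $g(\mathbf T_t)-g(\mathbf T_0)=D(1_{\{s\le t\}}\nabla g)$, so $J=\psi R$ implies (2.2).

Conversely, let $f$ be a test function. Then $g=Df$ is bounded and local, $\nabla g=f$ and $g(\mathbf T_0)=0$. So (2.2) with $t=1$ is the condition in (4.2). ∎

### 4.2. Exponential functionals

For bounded $f$ vanishing off some $\Gamma_{[n]}$, put $X_f=Df-I(e^f-1)$. By (2.1), every BRT satisfies
$$\int X_f\,d\mathbf P=\int f\,dJ-\int(e^f-1)\,dR.\tag{4.3}$$
The right side is the expression maximised in (2.6). The next two lemmas connect the left side with the entropy of $\mathbf P$.

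**Lemma 4.4.** *Let $f$ be a bounded function of $(s,\mathbf T_{W,s-},c,H)$ that vanishes unless $c$ is inner for $W$. Then $\mathbf G_We^{X_f}\le1$.*

*Proof.* Fix $\mathbf T_W^{0,\partial}$. The list $\omega$ of inner divisions has law $\Pi^\nu$, and $f$ becomes a function of $(s,\omega_{s-},z)$. Formula (2.3) shows that $e^{X_f}\,\Pi^\nu=\Pi^{e^f\nu}$, which has mass at most one. ∎

Let $p_N:\mathbb{BT}\to\mathbb{BT}$ keep $T_0$ and the family trees whose roots lie in $[N]$, and delete all other divisions.

**Lemma 4.5.** *Let $g=g\circ p_N$ be bounded, and let $Z(T_0)$ be the expectation of $e^g$ for the STIT tessellation started from $T_0$. There is a bounded $f$ vanishing off $\Gamma_{[N]}$ such that*
$$g(\mathbf T)=\log Z(T_0)+X_f(\mathbf T)\qquad\text{for every }\mathbf T\in\mathbb{BT}.$$

*Proof.* Fix $T_0$ and consider only the trees rooted in $[N]$. Let $\omega$ be any finite list of divisions in these trees. Let $\nu_\omega$ be the measure (2.5) for the cells present after $\omega$, and let $a$ be its mass.

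For $t$ at least the last division time of $\omega$, let $U(t,\omega)$ be the expectation of $e^g$ when the STIT dynamics is continued from $\omega$ at time $t$. Then
$$|\log U|\le\|g\|_\infty,\qquad U(0,\varnothing)=Z(T_0),\qquad U(1,\omega)=e^{g(\omega)}.$$
Write $\omega+(t,z)$ for $\omega$ with one more division, and define
$$f(t,\omega,z)=\log U(t,\omega+(t,z))-\log U(t,\omega).$$
Set $f=0$ for cells in all other trees. This defines a bounded function on $\Gamma$, which is jointly measurable by (2.3).

Conditioning on the next division gives
$$U(t,\omega)=e^{-a(1-t)}e^{g(\omega)}+\int_t^1ds\;e^{-a(s-t)}\int\nu_\omega(dz)\,U(s,\omega+(s,z)).$$
So $U(\cdot,\omega)$ is Lipschitz, and $\partial_tU(t,\omega)=aU(t,\omega)-\int\nu_\omega(dz)\,U(t,\omega+(t,z))$ for almost every $t$. In other words,
$$\partial_t\log U(t,\omega)=-\int\big(e^{f(t,\omega,z)}-1\big)\,\nu_\omega(dz).$$

Now let $\omega$ be the list of divisions of $p_N\mathbf T$, and follow $t\mapsto\log U(t,\omega_t)$ from $0$ to $1$. Its jumps add up to $Df$, and its changes between jumps add up to $-I(e^f-1)$. The total change is $g(\mathbf T)-\log Z(T_0)$. ∎

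Since the identity holds for every $\mathbf T$, it can be integrated against an arbitrary BRT.

**Corollary 4.6.** *If $\mathbf P$ is a BRT and $\mathbf Q$ is the STIT tessellation with the same initial law, then*
$$\mathcal H(\mathbf P\circ p_N^{-1};\ \mathbf Q\circ p_N^{-1})\le\mathcal H_{\Gamma_{[N]}}(J;R).$$

*Proof.* Let $g=g\circ p_N$ be bounded. As the initial laws agree,
$$\int(e^g-1)\,d\mathbf Q=\int(Z-1)\,d\mathbf P\ge\int\log Z\,d\mathbf P.$$
By Lemma 4.5, (4.3) and (2.6), therefore,
$$\int g\,d\mathbf P-\int(e^g-1)\,d\mathbf Q\le\int X_f\,d\mathbf P\le\mathcal H_{\Gamma_{[N]}}(J;R).$$
Take the supremum over $g$. ∎

To pass from windows to whole trees, let $E(W,N)$ be the event that all initial cells meeting $W$ lie in $[N]$. It depends only on $T_0$, and it increases to $\mathbb{BT}$ as $N\to\infty$. If $g$ depends only on $T_0$ and the divisions of cells meeting $W$, then
$$g=g\circ p_N\quad\text{on }E(W,N).\tag{4.4}$$

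### 4.3. On the inner entropy density

By (2.6), $\mathcal H_W^{\rm in}(\mathbf P)$ is the supremum of $\int[g-(\mathbf G_We^g-1)]\,d\mathbf P$ over bounded functions $g$ of $\mathbf T_W$. Replacing $g$ by $g-\log\mathbf G_We^g$ does not decrease this integral, because $\log a\le a-1$. Hence
$$\mathcal H_W^{\rm in}(\mathbf P)=\sup\Big\{\int g\,d\mathbf P:\ g\text{ a bounded function of }\mathbf T_W,\ \ \mathbf G_We^g\le1\Big\}.\tag{4.5}$$

*Proof of Theorem 3.1.* Finiteness is Lemma 4.1(c). Put $h=\mathcal H_{\Gamma_0}(J;R)$.

*Lower bound.* Let $f$ be a test function for $[\ell]$ that vanishes off $\Gamma_0$. With $L_n$ from (4.1), put $f_n=\sum_{x\in L_n}f\circ\vartheta_x$. The summands have disjoint supports, so $X_{f_n}=\sum_{x\in L_n}X_f\circ\vartheta_x$. This is a bounded function of $\mathbf T_{[n]}$, and Lemma 4.4 makes it admissible in (4.5). By invariance and (4.3),
$$\mathcal H_{[n]}^{\rm in}(\mathbf P)\ge|L_n|\Big[\int f\,dJ-\int(e^f-1)\,dR\Big].$$
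By Lemma 4.2 and (2.6), the supremum of the bracket over such $f$ is $h$. Thus $\liminf_nn^{-d}\mathcal H_{[n]}^{\rm in}(\mathbf P)\ge h$.

*Upper bound.* We may assume $h<\infty$. Then $J\ll R$ on $\Gamma_0$, and by invariance on all of $\Gamma$. Lemma 4.1(b), applied to the invariant measure $\varrho(dJ/dR)\,R$, gives $\mathcal H_{\Gamma_{[N]}}(J;R)\le N^dh$.

Fix $n$, and let $g$ be admissible in (4.5) for $W=[n]$. Tile $[N]$, where $N=kn$, by $k^d$ cubes $W_x=[n]+x$, and set
$$S=\sum_x1_{E(W_x,N)}\;g\circ\vartheta_x.$$
Then $S=S\circ p_N$ by (4.4), and $\int e^S\,d\mathbf Q\le1$ by (B). So (2.6) and Corollary 4.6 give $\int S\,d\mathbf P\le N^dh$. By invariance of $\mathbf P$, this implies
$$\int g\,d\mathbf P\le n^dh+\|g\|_\infty\,k^{-d}\sum_x\mathbf P\big(E(W_x,N)^c\big).$$
For fixed $\ell$, all but $o(k^d)$ of the points $x$ satisfy $[\ell]+x\subset[N]$. For these points, $\mathbf P(E(W_x,N)^c)\le\mathbf P(E([n],\ell)^c)$. Letting $k\to\infty$ and then $\ell\to\infty$ yields $\int g\,d\mathbf P\le n^dh$. Hence $\mathcal H_{[n]}^{\rm in}(\mathbf P)\le n^dh$. ∎

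### 4.4. Variational principle and existence

*Proof of Theorem 3.2.* By (M1), the positive and negative parts of $(\log\psi)J$ and $(\psi-1)R$ are invariant measures. By (M3) and Lemma 4.1(c) they are finite on $\Gamma_0$. Lemma 4.1(b) gives
$$u^{\rm in}(\mathbf P;\Psi)=\int_{\Gamma_0}\log\psi\,dJ,\qquad v^{\rm in}(\mathbf P;\Psi)=\int_{\Gamma_0}(\psi-1)\,dR.$$
Substituting $f+\log\psi$ for $f$ in (2.6), we obtain
$$\mathcal H_{\Gamma_0}(J;R)=\mathcal H_{\Gamma_0}(J;\psi R)+u^{\rm in}(\mathbf P;\Psi)-v^{\rm in}(\mathbf P;\Psi).$$
With Theorem 3.1, this is the asserted formula. Finally, $\mathcal H_{\Gamma_0}(J;\psi R)$ vanishes exactly when $J=\psi R$ on $\Gamma_0$. By invariance, this is equivalent to $J=\psi R$ on $\Gamma$. ∎

The existence proof uses neither Theorem 3.1 nor Theorem 3.2.

*Proof of Theorem 3.3.* Let $\psi\le K$.

*Step 1: Approximation.* For a cube $V$, draw $T_0$ from $P$. Let the cells contained in $V$ divide at the rates $\Psi$, and keep all other cells frozen. For every window $W$, the number $|T_{W,s}|$ jumps at rate at most $K\Lambda(\langle W\rangle)|T_{W,s}|$. By (Y) with $W=V$, there is no explosion. Call the resulting law $\mathbf P^V$. By (Y) again,
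$$\int|T_{W,1}|\,d\mathbf P^V\le e^{K\Lambda(\langle W\rangle)}\int|T_W|\,dP<\infty\qquad\text{for all }W.\tag{4.6}$$
By (2.4), $\mathbf P^V$ satisfies $J=\psi R$ on $\{c\subset V\}$. By (M1) and the invariance of $P$ and $\Lambda$, we have $\mathbf P^V\circ\vartheta_y^{-1}=\mathbf P^{V-y}$. Now put
$$\mathbf P^n=n^{-d}\int_{[n]}\mathbf P^{[2n]+x}\,dx.$$
This BRT has initial law $P$ and obeys (4.6). Each cube $[2n]+x$ in the integral contains $[n]$, so linearity gives
$$J_{\mathbf P^n}=\psi R_{\mathbf P^n}\quad\text{on }\Gamma_{[n]}.\tag{4.7}$$
Moreover, for each $y$, in total variation,
$$\|\mathbf P^n\circ\vartheta_y^{-1}-\mathbf P^n\|\le n^{-d}\operatorname{vol}\big([n]\,\triangle\,([n]-y)\big)\to0.\tag{4.8}$$

*Step 2: A limit point.* For $n\ge N$, Corollary 4.6 and (4.7) give
$$\mathcal H(\mathbf P^n\circ p_N^{-1};\ \mathbf Q\circ p_N^{-1})\le R_{\mathbf P^n}(\Gamma_{[N]})\,\max_{[0,K]}\varrho.$$
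The right side is bounded in $n$, by Lemma 4.1(a) and (4.6). Since $\varrho(a)/a\to\infty$, the densities of $\mathbf P^n\circ p_N^{-1}$ with respect to $\mathbf Q\circ p_N^{-1}$ are uniformly integrable.

Every uniformly integrable sequence has a subsequence that converges weakly in $L^1$ (Dunford–Pettis; see [9]). So, along a diagonal subsequence, $\mathbf P^n\circ p_N^{-1}$ converges on bounded measurable functions to a probability measure $\mu_N$, for every $N$. These limits are consistent under the maps $p_N$.

Consistent laws on a sequence of standard Borel spaces extend to the projective limit [9, Corollary 6.15]. The projective limit of the spaces $p_N(\mathbb{BT})$ is $\mathbb{BT}$, because every initial cell lies in some $[N]$. We obtain a probability measure $\mathbf P$ with $\mathbf P\circ p_N^{-1}=\mu_N$ for all $N$. Its initial law is $P$.

*Step 3: Identification.* Let $g$ be bounded and depend only on $T_0$ and the divisions of cells meeting some window $W$. The event $E(W,N)$ has the same probability under $\mathbf P$ and all $\mathbf P^n$, and this probability tends to $1$ as $N\to\infty$. By (4.4), therefore,
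$$\int g\,d\mathbf P^n\to\int g\,d\mathbf P\tag{4.9}$$
along the subsequence.

Taking $g=\min(|T_{W,1}|,k)$ and letting $k\to\infty$ shows that $\mathbf P$ obeys (4.6), so it is a BRT. Applying (4.9) to bounded local $g$ and to $g\circ\vartheta_y$, and using (4.8), shows that $\mathbf P$ is translation invariant.

Finally, let $f$ be a test function for $[\ell]$. The function $g=Df-I(f\psi)$ is bounded. By (M2), it depends only on $T_0$ and the divisions of cells within distance $r$ of $[\ell]$. By (4.7), $\int g\,d\mathbf P^n=0$ for $n\ge\ell$. So $\int g\,d\mathbf P=0$ by (4.9), and (4.2) shows that $\mathbf P$ admits $\Psi$. ∎
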